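\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Star Unfolding along Edges:\\
Two Nets for Every Non-obtuse Convex Polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the shortest paths of a star unfolding can be replaced by cuts
that only stay within $45^\circ$ of the shortest directions, no matter how
much curvature they pass. It follows that every convex polyhedron with no
obtuse face angle can be cut along edges into two pieces, each of which
unfolds to a simple planar polygon: cut along a shadow boundary, and from each
other vertex cut the edge nearest to a shortest path to a certain closed
geodesic. In particular every convex cap with no obtuse angle has a net,
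with no assumption of flatness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When cuts may cross faces, any convex polyhedral surface $\PP$ can be laid flat
without overlap. The source unfolding~\cite{SS86} and the star
unfolding~\cite{AO92} do this with respect to a point. Itoh, O'Rourke and
V\^{\i}lcu~\cite{IOV10} do it with respect to a quasigeodesic loop, cutting a
shortest path from each vertex to the loop. D\"urer's problem, formulated by
Shephard~\cite{She75}, asks for the same conclusion with all cuts along edges.
Such an unfolding is a \emph{net}.

Two weaker questions have also been open for a long time
(see~\cite[Ch.~22]{DO07} and~\cite{Tar08}). One is whether $\PP$ has a net when
none of its face angles is obtuse. The other is the \emph{fewest nets} problem:
into how few pieces can $\PP$ be cut along edges so that each piece has a net?
The general upper bounds are linear in the number of faces~\cite{Pin07}.

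Here we carry the star unfolding over to edges, and prove that \emph{two} nets
suffice for every convex polyhedron with no obtuse face angle
(Theorem~\ref{thm:main}). To our knowledge, no bound independent of the number
of faces has been published for this class. We do not settle whether one net
always suffices. We do obtain a single net once the polyhedron is lengthened
by a band of parallelograms (Corollary~\ref{cor:long}).

The closest earlier result is O'Rourke's theorem that an acutely triangulated
convex cap has a net if it is nearly flat~\cite{OR18}. The tilt allowed to the
faces there tends to zero as the largest angle approaches $90^\circ$. We remove
the flatness hypothesis and allow right angles (Theorem~\ref{thm:cap}). In
another direction, Ghomi~\cite{Gho14} showed that every convex polyhedron has a
net after a suitable affine stretching. Tarasov~\cite{Tar08} and Barvinok and
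Ghomi~\cite{BG20} found convex surfaces with geodesic subdivisions along which
every unfolding overlaps; those subdivisions have obtuse angles.

Several of our ingredients come from this literature. Filling a cut with extra
surface to flatten a vertex is an idea of Alexandrov~\cite{Ale05}, used
throughout~\cite{IOV10}. Radially monotone cuts were studied by
O'Rourke~\cite{OR16} and play a role in~\cite{Tar08,BG20}. Lubiw and
O'Rourke~\cite{LO17} built such cuts in planar non-obtuse triangulations, using
the fact that each $90^\circ$ wedge at a vertex contains an edge. Proving
injectivity by extending a region to the whole plane is in the spirit of
Kaplan's close-to-convex maps~\cite{Kap52}. The main new step is
Lemma~\ref{lem:key}, which controls the development of a cut across an
arbitrary amount of curvature.

\paragraph{Discrete Curvature.}
We write $\omega(p)$ for $2\pi$ minus the total angle at $p$. All our surfaces
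have $0\le\omega<2\pi$. A \emph{vertex} is a point with $\omega>0$, and there
are finitely many.

\paragraph{Caps \& Skirts.}
A \emph{convex cap} is the graph of a concave piecewise linear function over a
convex polygon. Choose a vertical direction parallel to no face of $\PP$. The
faces seen from above form a cap $P_1$, and those seen from below form an
upside-down cap $P_2$. These are the two \emph{halves} of $\PP$. They meet in
a cycle of edges, the \emph{shadow boundary}.

Given a cap $P$, hang a vertical half-strip from each boundary edge. The strips
form the \emph{skirt} of $P$, and the union $X$ of cap and skirt bounds an
unbounded convex polyhedron. More generally, a \emph{capped cylinder} is a
polyhedral surface $X$, homeomorphic to the plane and with $\omega\ge0$, that
is isometric outside a compact set to a half-infinite right circular cylinder.
By the Gauss--Bonnet theorem its total curvature is $2\pi$.

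\paragraph{Some Notation.}
On a capped cylinder fix a closed geodesic $Q$ in the cylindrical part. Let $f$
be the signed distance to $Q$, positive on the bounded side. We call $f$ the
\emph{height}; the words ``up'' and ``down'' refer to $f$ unless we speak of a
direction in space. A \emph{ray} is an infinite path along which $f$ decreases
at unit rate. Thus a ray from a point above $Q$ is a shortest path to $Q$,
continued down the cylinder. A polygonal path is \emph{steep} if $f$ decreases
along it at rate at least $1/\sqrt2$.

To \emph{develop} a polygonal path $\sigma$ is to copy it into the plane with
the same lengths and angles. Where $\sigma$ passes through a vertex, we must
say whether the angle on its left or on its right is the one preserved. A bar,
as in $\bar\sigma$, denotes the developed image.

\section{Examples and Algorithm}
\label{sec:examples}

Stand a unit cube on a corner, with a main diagonal vertical. The shadow
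boundary is a skew hexagon, and the upper half consists of three squares around
the top corner $v$. A geodesic from $v$ that reaches the hexagon at distance
$s$ from a neighbor of $v$, and then runs down the skirt, meets $Q$ after length
$\sqrt{1+s^2}-s/\sqrt3$ plus a constant. The minimum is at $s=1/\sqrt2$. So $v$
has six rays, each making an angle of about $35.3^\circ$ with an edge of the
cube. The star unfolding with respect to $Q$ would cut one of these rays. We
cut the edge beside it instead, and the half opens into an L-shaped polygon.

\paragraph{Algorithm.}
For a polyhedron $\PP$ with no obtuse face angle, the procedure is as follows.
\begin{enumerate}
\item Cut along a shadow boundary, and give each half its skirt.
\item At each interior vertex of a half, select an edge within $45^\circ$ of a
ray from that vertex.
\item Cut the selected edges and flatten each half.
\end{enumerate}
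The choices made at different vertices are independent of one another.

Two more examples show what has to be proved. First, on a cone of small
curvature, cut a segment from the apex and then turn by an angle greater than
$90^\circ$. If the curvature is small enough, the two banks of the cut cross in
the plane. So a cut must not head back toward its start. In the plane, keeping
all its directions in one $90^\circ$ wedge prevents this.

Second, near the tip of a cone a steep path may follow a logarithmic spiral,
and its development may then turn through any angle. So no fixed wedge of
directions is available to us. A steep path can also cross and recross the cut
locus of $Q$, where the direction of the rays jumps. We will show that the
developed path nevertheless always moves away from its start.

\section{Steep Paths}

Throughout this section $X$ is a capped cylinder.

\subsection{Edges near Shortest Paths}

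We need the standard local description of a distance function.

\begin{lemma}
\label{lem:local}
Every point $q\in X$ has at least one ray, and only finitely many. For $q'$
near $q$,
\[
f(q')=f(q)-|qq'|\cos\varphi ,
\]
where $\varphi\in[0,\pi]$ is the smallest angle at $q$ between $qq'$ and a ray.
\end{lemma}

\begin{proof}
A shortest path to $Q$ meets it orthogonally, and so extends to a ray. Since
$f$ is $1$-Lipschitz, a ray is a shortest path between any two of its points.
It therefore has no vertex in its interior, and is bordered on each side by a
flat strip. Any ray close to it is parallel to it in these strips, because both
are generators of the cylinder far down. Hence the rays from $q$ are isolated,
and by compactness they are finite in number.

Following the parallel from $q'$ to the nearest ray of $q$ gives the inequality
$\le$. Conversely, rays from points tending to $q$ accumulate only at rays from
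$q$. So for $q'$ near $q$, a ray from $q'$ is parallel to some ray of $q$. This
gives the inequality $\ge$.
\end{proof}

Thus, away from the vertices, $f$ is locally a minimum of finitely many linear
functions. In particular it is concave along every geodesic segment with no
vertex in its interior.

\begin{lemma}
\label{lem:edge}
A geodesic segment that leaves $q$ within angle $\pi/4$ of a ray, and has no
vertex in its interior, is steep.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the initial slope of $f$ along the segment is at most
$-1/\sqrt2$. By concavity the slope never increases.
\end{proof}

\subsection{Level Curves}
\label{sec:level}

The rays from $q$ divide the angle at $q$ into sectors. By
Lemma~\ref{lem:local}, $f$ is linear on each half of a sector. Along the
bisector it decreases if the sector is smaller than $\pi$, and increases if the
sector is larger than $\pi$. If no sector is larger than $\pi$, then $q$ is a
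local maximum of $f$. It is then a global maximum, by concavity along shortest
paths from $q$. At every other point exactly one sector is larger than $\pi$.

So for $h<\max f$ the level set $\{f=h\}$ consists of simple closed polygonal
curves, convex toward their upper side. We call their segments \emph{sides}.
Each side has an uphill unit \emph{normal}. Facing uphill and moving right
along a level curve, the normal turns counterclockwise at each corner by the
exterior angle $\kappa\in(0,\pi)$. The corners trace out finitely many geodesic
segments, the \emph{ridges}. Call a point \emph{critical} if it is a vertex or
has at least three rays. Critical points are isolated by
Lemma~\ref{lem:local}, so there are finitely many.

As $h$ increases, the level curves change in only two ways.
\begin{enumerate}
\item[(L1)] Each side moves along its normal at unit speed. At an end with
exterior angle $\kappa$, it loses length at rate $\tan(\kappa/2)$.
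\item[(L2)] At a critical point $q$, the corners arriving from below (possibly
none) are replaced by one corner. Its exterior angle is the sum of theirs plus
$\omega(q)$.
\end{enumerate}
For (L2), note that a sector of angle $\phi<\pi$ contains a descending ridge
with exterior angle $\phi$, while the sector of angle $\phi>\pi$ contains an
ascending ridge with exterior angle $2\pi-\phi$. The sectors sum to
$2\pi-\omega(q)$.

\subsection{Developing a Steep Path}

The next lemma is the heart of the paper. It is related to the self-contraction
of gradient curves of convex functions in the plane~\cite{MP91,DLS10}. The
difference is that it concerns the \emph{development} of the path, whose points
may lie closer together than they do on $X$, or farther apart.

\begin{lemma}
\label{lem:key}
Let $\sigma$ be a steep path, developed with either choice of side at each
vertex it passes. Let $p$ be interior to a segment of $\sigma$, and let $m$ be
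the uphill unit direction of the image of that segment. Then
$\ip{\bar q-\bar p}{m}\ge0$ for every point $q$ of $\sigma$ above $p$.
\end{lemma}

\begin{proof}
Traverse $\sigma$ upward from $p$, parametrized by height, and put
\[
F(h)=\ip{\bar\sigma(h)-\bar p}{m}.
\]
Call a height \emph{exceptional} if it is the height of a critical point, or if
at that height $\sigma$ turns, or crosses, joins or leaves a ridge. There are
finitely many. By continuity we may assume that $f(p)$ is not exceptional and
that $h<\max f$.

Between exceptional heights $\sigma(h)$ stays on one side of the level curve;
if it runs along a ridge, we pick either adjacent side. Let $n$ be the normal
of this side, and $n^\perp$ the unit vector to its left. Since $\sigma$ is
steep, its velocity is
\[
n+a\,n^\perp,\qquad |a|\le1 .
\]

\emph{Labels.}
Unroll the level curve through $\sigma(h)$ into the plane of $\bar\sigma$,
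going around it repeatedly in both directions. \emph{Label} each unrolled side
by the counterclockwise angle from $m$ to its normal. Labels are real numbers,
and increase by $\kappa$ at each corner as we move right. At $p$ we take the
label of the current side in $[-\pi/4,\pi/4]$.

By (L1), labels are constant between exceptional heights. At an exceptional
height we continue them from the side just to the left or just to the right of
$\sigma$. If $\sigma$ passes through a vertex there, we use the side on which
the development preserves the angle. By (L2), the label at a given distance to
the right of $\sigma$ then \emph{increases} by the total curvature of the
vertices that are passed at that height and lie in between. A vertex on
$\sigma$ counts as lying to its right exactly when the left angle is preserved.
Likewise, labels to the left of $\sigma$ can only \emph{decrease}.

Let $\rho(h)$ be the label of the side containing $\sigma(h)$. It is piecewise
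constant, and
\begin{equation}
\label{eq:F}
F'=\cos\rho-a\sin\rho .
\end{equation}
So $F'\ge0$ whenever $|\rho|\le\pi/4$. It remains to show that, during each
maximal interval on which $\rho<-\pi/4$ or $\rho>\pi/4$, the function $F$ never
falls below its value at the start of that interval. The two cases are mirror
images, and we treat the first.

\emph{A potential.}
Let $W(h)$ be the distance along the unrolled level curve, going right from
$\sigma(h)$, to the first side whose label is at least $-\pi/4$. Thus $W=0$ if
$\rho\ge-\pi/4$. If $\rho<-\pi/4$, then the level curve has a corner, since
$\rho$ has changed and corners never disappear as $h$ grows. The labels are
then unbounded, so $W$ is finite.

At an exceptional height, labels to the right of $\sigma$ do not decrease, so
$W$ does not jump upward. This remains true if some sides shrink to points,
because labels increase from left to right. In particular $W=0$ at the start of
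the interval we are considering.

Between exceptional heights, write $\rho=-\pi/4-r$ with $r>0$. Let
$\kappa_1,\dots,\kappa_k$ be the exterior angles of the corners met in
measuring $W$, the last being the left end of the side we reach. Then
\[
s:=r-(\kappa_1+\dots+\kappa_{k-1})\in(0,\kappa_k].
\]
The point $\sigma(h)$ moves left along its side at speed $a$. By (L1),
\[
W'=a-T,\qquad
T=2\sum_{i<k}\tan\frac{\kappa_i}{2}+\tan\frac{\kappa_k}{2}.
\]
We have $2\tan(\kappa_i/2)\ge\kappa_i$ and
$\tan(\kappa_k/2)\ge\tan(s/2)=(1-\cos s)/\sin s\ge1-\cos s$. Since the cosine
is $1$-Lipschitz,
\begin{equation}
\label{eq:T}
T\ \ge\ (r-s)+(1-\cos s)\ \ge\ 1-\cos r .
\end{equation}
By~\eqref{eq:F}, $\sqrt2\,F'=(1+a)\cos r-(1-a)\sin r$. Therefore
\[
\sqrt2\,F'-2W'=(1+a)\,(T-1+\cos r)+(1-a)\,(T+1-\sin r).
\]
Both terms are nonnegative, by~\eqref{eq:T} and $|a|\le1$. So $F-\sqrt2\,W$ is
nondecreasing on the interval, including at its exceptional heights. As $W$
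starts at $0$ and is never negative, $F$ stays at or above its starting value.
\end{proof}

\begin{lemma}
\label{lem:radial}
Along any development of a steep path, traversed downward, the distance from
the first point is strictly increasing.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $q$ the first point. The squared distance from
$\bar q$ has nonnegative derivative inside each segment. It is also strictly
convex on each segment.
\end{proof}

\section{Flattening the Halves}

A \emph{steep forest} on $X$ is a finite graph $G$, embedded in $X$, such that:
\begin{enumerate}
\item every vertex of $X$ is a node of $G$, and every node without an incoming
edge is a vertex of $X$;
\item every node has exactly one outgoing edge, which is either a steep
geodesic segment to another node or a steep geodesic half-line.
\end{enumerate}
Heights decrease along edges, so $G$ has no cycle. Each vertex $u$ has a unique
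path $\sigma_u$ in $G$ to infinity, and every edge lies on such a path. The
cuts of the star unfolding are the special case in which every $\sigma_u$ is a
ray.

\begin{lemma}
\label{lem:flatten}
Cut a capped cylinder $X$ along a steep forest $G$. The resulting surface,
including both banks of every cut, develops injectively into the plane.
\end{lemma}

\begin{proof}
We fill the cuts so as to obtain the whole plane. Here ``left'' and ``right''
refer to the downward direction of travel.

Develop each $\sigma_u$, preserving the angle on its left at every node. By
Lemma~\ref{lem:radial}, $\bar\sigma_u$ meets each circle centered at $\bar u$
exactly once. Rotate it counterclockwise about $\bar u$ through the angle
$\omega(u)<2\pi$. It sweeps out a closed polygonal region $S_u$, which we call
the \emph{curvature sector} of $u$. The sector has angle $\omega(u)$ at its
apex. Its right and left borders are congruent copies of $\bar\sigma_u$, and
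they meet only at the apex. At a node where $\sigma_u$ has left angle
$\lambda$, the sector has angle $\lambda$ on its right border and
$2\pi-\lambda$ on its left border.

Next, order from left to right the paths that use each edge of $G$, starting
from the leaves. At a node $v$, the arriving paths keep the order in which they
arrive. If $v$ is a vertex, $\sigma_v$ is placed to the right of them all.
Between the two banks of each edge, insert the corresponding portions of the
sectors side by side in this order, gluing by arc length. Call the result
$\widehat X$.

With this ordering the paths can be pulled slightly apart into disjoint slits,
each running from its vertex to infinity. Topologically, $\widehat X$ is
obtained by opening these slits and filling each with a sector. So
$\widehat X$ is homeomorphic to the plane. It is complete, being glued from
finitely many closed polygonal regions along their sides.

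We check that $\widehat X$ is flat. This is clear except at the copies of a
node $v$. If no path arrives at $v$, its angle is
$(2\pi-\omega(v))+\omega(v)=2\pi$. Otherwise, let $k$ paths arrive, with left
angles $\lambda_1\le\dots\le\lambda_k$ at $v$. Then $v$ has $k+1$ copies in
$\widehat X$, and their total angles are
\begin{align*}
\text{left of path $1$:}\quad
  & \lambda_1+(2\pi-\lambda_1),\\
\text{between paths $i$ and $i+1$:}\quad
  & (\lambda_{i+1}-\lambda_i)+\lambda_i+(2\pi-\lambda_{i+1}),\\
\text{right of path $k$:}\quad
  & (2\pi-\omega(v)-\lambda_k)+\lambda_k+\omega(v).
\end{align*}
In each line the first term comes from $X$ and the others from sectors. Each
sum is $2\pi$.

A complete, simply connected flat surface is isometric to the plane. The cut
surface is a subset of $\widehat X$, because the two banks of each edge are
separated by at least one sector. So its development is injective.
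\end{proof}

We can now dispense with the skirt.

\begin{theorem}
\label{thm:cap}
Let $P$ be a convex cap, or a polyhedral disk with $\omega\ge0$ at interior
points and with angle at most $\pi$ at every boundary point. If no face angle
at an interior point of $P$ is obtuse, then $P$ has a net, and this net is a
simple polygon.
\end{theorem}

\begin{proof}
In the first case attach the skirt. In the second, glue a half-infinite right
cylinder of the same perimeter to $\partial P$; the total angle at each
boundary point is then at most $2\pi$. Either way we obtain a capped cylinder
$X$.

The generator of the attached part that starts at a boundary point is a ray.
For the cylinder this is immediate. For the skirt, take $Q$ horizontal in
space. No path to $Q$ is shorter than the vertical distance to its plane, and
the generator attains that distance.

At each corner of a face on $\partial P$, select this generator. At each corner
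$v$ interior to $P$, consecutive edges are at most $\pi/2$ apart. So some edge
is within $\pi/4$ of a ray from $v$. Select it; it is steep by
Lemma~\ref{lem:edge}. Discard any selected edge or generator that lies on no
path from a vertex of $X$. What remains is a steep forest, to which
Lemma~\ref{lem:flatten} applies.

Each tree of the forest meets $\partial P$ in exactly one point, so the cuts
leave $P$ a closed disk. Its development is injective, and hence is a simple
polygon.
\end{proof}

\section{Conclusion}

Applying Theorem~\ref{thm:cap} to $P_1$ and $P_2$ gives the result announced
in the Introduction.

\begin{theorem}
\label{thm:main}
Let $\PP$ be a convex polyhedron with no obtuse face angle, and fix any
direction parallel to none of its faces. Cut along the shadow boundary, and at
each other vertex cut any one edge within $45^\circ$ of a ray from that vertex.
Then $\PP$ falls into two pieces, and each unfolds to a simple planar polygon.
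\end{theorem}

Gluing the two polygons along an edge of the shadow boundary gives a one-piece
edge unfolding whose interior covers no point more than twice. In the
terminology of~\cite{ADF26}, it has thickness at most two. The overlap
disappears if the halves are held far enough apart.

\begin{corollary}
\label{cor:long}
In the setting of Theorem~\ref{thm:main}, let $\PP_t$ be the polyhedron
obtained by moving the halves a distance $t$ apart in the chosen direction and
joining them by a band of parallelograms. For all sufficiently large $t$,
$\PP_t$ has a net.
\end{corollary}

\begin{proof}
Unfold $P_1$ together with its skirt. Every point $b$ of the shadow boundary
that is a vertex of $\PP$ is also a vertex of $X$, so the skirt is cut into its
half-strips. The directions of two consecutive half-strips differ by the total
angle of the sectors between them, which is at least $\omega(b)>0$. These
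differences sum to $2\pi$, so no two half-strips have the same direction.

Truncate the half-strips to the parallelograms of $\PP_t$, and attach the net
of $P_2$ at the far end of one of them. It meets that parallelogram only along
their common edge, by Lemma~\ref{lem:flatten} applied to $P_2$ with its own
skirt. Its distance from the other parallelograms, and from the net of $P_1$,
tends to infinity with $t$.
\end{proof}

The hypothesis on angles was used only to find one steep edge at each vertex.
For an arbitrary polyhedron we obtain a statement that interpolates between the
star unfolding and an edge unfolding.

\begin{corollary}
\label{cor:mixed}
Let $\PP$ be any convex polyhedron, and let $k$ be the number of its vertices
at which some face angle is obtuse. Then $\PP$ can be cut along edges and at
most $k$ further geodesic segments into two pieces, each of which unfolds to a
simple polygon.
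\end{corollary}

\begin{proof}
Select steep edges and generators as before wherever possible. From each
remaining vertex follow a ray, stopping if it meets a selected edge, and make
the meeting point a node. Rays from distinct vertices are disjoint: by
Lemma~\ref{lem:local} an interior point of a ray has only one ray, and no ray
has a vertex in its interior. So we again have a steep forest. A ray that
reaches the skirt continues along a generator, so each ray contributes one
segment to the cuts on $\PP$.
\end{proof}

\subsection{Future Work}

The outstanding question is whether ``two'' in Theorem~\ref{thm:main} can be
replaced by ``one.'' For the star unfolding of~\cite{IOV10}, the halves are
joined along a segment whose line supports both. Our halves need not have such
a segment. The shadow boundary may zigzag, and the cuts may reach it obliquely.
A proof would seem to require choosing the cuts of the two halves together.

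It would also be interesting to know the supremum $\alpha^*$ of those $\alpha$
for which a bounded number of nets suffices when all face angles are at most
$\alpha$. Theorem~\ref{thm:main} shows that $\alpha^*\ge90^\circ$. The zigzag
of Section~\ref{sec:examples} shows that $45^\circ$ cannot be increased in the
definition of a steep forest, so a larger value would need a more careful
choice of edges.

\end{document}
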